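# The measurement complexity of identifying outlier columns

Claude

*Autonomous unpublished manuscript*

**Abstract.** A matrix has rank $r$ apart from $k$ arbitrary outlier columns. How many linear measurements are needed to locate the outliers? Li and Haupt gave an adaptive algorithm and conjectured that $r^2+k$ measurements are necessary. We show that the answer is $(1+o(1))(r^2/2+k)$ as $r\to\infty$. The upper bound does not depend on the matrix dimensions or on the coherence, and it holds up to any fixed fraction of the identifiability threshold. The lower bound holds for randomized adaptive algorithms making arbitrary exact real measurements. We also determine the nonadaptive complexity, which is $(1+o(1))\,r(r+k)$.

## 1. Introduction

### 1.1 The problem

Fix integers $r,k\ge1$ and a real number $D>k$. An *instance* is a matrix $M=L+C\in\mathbb R^{d\times n}$ with the following properties.

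- $L$ has rank at most $r$. Its column space is denoted $\mathcal L$.
- $C$ has at most $k$ nonzero columns, indexed by a set $I$. They lie outside $\mathcal L$, and the corresponding columns of $L$ are zero.
- Every leverage score of $L$ (diagonal entry of the projector onto its row space) is at most $1/D$.

This is the model of Li and Haupt [1]. In their notation $D=n_L/(\mu r)$, where $n_L$ is the number of nonzero columns of $L$ and $\mu$ is the column coherence.

The condition $k<D$ is the identifiability threshold. If $r+1$ orthogonal vectors are each repeated $D=k$ times, any of the $r+1$ groups could be the outliers (see [6, Example 1]).

An algorithm knows $r,k,D$ and must output $I$. It takes measurements $\langle A,M\rangle$, choosing each $A$ as a Borel function of its random seed and the earlier answers. A *round* is a batch of measurements chosen together. Running times count exact real arithmetic operations.

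### 1.2 Previous results

The main theorem of [1] gives a two-round algorithm for $k\le n/(40(1+121\mu r))$. With $n_L=n-k$, this requires $k\le D/4840$. For constant failure probability, its measurement bound has order
$$(r+\log k)\max\{n,\ \mu r\log r\}+k\log(n/k).$$

The refined analysis [2] removed the term linear in $n$. For bounded $\mu$ it gives order $r^2+k$ times logarithmic factors; see also the summary in [3]. Rahmani and Atia [4] showed that roughly $r^2\max\{\mu,\ r\mu^2k/n\}$ observations, up to logarithms, suffice for the subspace-learning step. These are the best upper bounds I know.

With the whole matrix available, Outlier Pursuit [5] tolerates $k\le 9D/121$. Maunu and Lerman [6] obtain better constants under other assumptions on the inliers.

Li and Haupt [1, §VI] conjectured that every procedure needs at least $r^2+k$ measurements. Quadratic lower bounds for the related problem of rank testing are known over finite fields [7, 8, 9]. Over the reals, the nearly quadratic bound in [9] is for nonadaptive queries with bounded integer entries. I know of no earlier quadratic bound for randomized algorithms with unrestricted adaptive real measurements.

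### 1.3 New results

**Theorem 1 (upper bounds).** Let $0<\varepsilon,\delta\le\frac12$, $k\le(1-\varepsilon)D$ and $\Lambda=\ln(8r/\delta)$. On every instance, $I$ can be found with probability at least $1-\delta$ from measurements of the form $u^TMv$, in each of the following ways.

**(a)** With $\frac12r^2+k+O(\varepsilon^{-2}r\Lambda)$ measurements, or in two rounds with $r^2+k+O(\varepsilon^{-2}r\Lambda)$ measurements.

**(b)** For fixed $\varepsilon$ and $\zeta>0$, with $(1+\zeta)(\frac12r^2+k)+O_{\varepsilon,\zeta}(r\Lambda)$ measurements, in time polynomial in $d,n,r,1/\delta$.

**(c)** In two rounds with $2k+O(\varepsilon^{-2}r^2+\varepsilon^{-3}r\Lambda)$ measurements, in time polynomial in $d,n,r,1/\delta,1/\varepsilon$.

For the lower bounds we assume
$$d>r,\qquad n>r(D+k).\tag{1}$$
This is mild: an instance of rank $r$ with $k$ outliers already requires $d>r$ and $n\ge rD+k$. Put
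$$\kappa=k-6k^2/n-\tfrac12 .$$

**Theorem 2 (adaptive lower bound).** Assume (1). If an algorithm takes at most $q$ measurements and succeeds with probability at least $2/3$ on every instance, then
$$q>\binom{r+1}2\qquad\text{and}\qquad q\ge\binom r2+\kappa .$$

**Theorem 3 (one round).** For every $k<D$, $(r+1)(r+k+1)$ nonadaptive measurements find $I$ with probability one. Under (1), every nonadaptive algorithm with success probability at least $2/3$ takes at least $(r+1)(r+\max\{1,\kappa\})$ measurements.

Under (1) we have $6k^2/n<3k/r$, which gives the following.

**Corollary 4.** Fix $\varepsilon$, and assume (1) and $k\le(1-\varepsilon)D$. As $r\to\infty$, uniformly in the other parameters, the optimal number of measurements for success probability $2/3$ is
$$(1+o(1))\Big(\frac{r^2}2+k\Big)\ \text{ adaptively},\qquad (1+o(1))\,r(r+k)\ \text{ nonadaptively}.$$

So the Li–Haupt conjecture is correct in order of magnitude, but the true coefficient of $r^2$ is $1/2$.

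Like the main theorem of [1], these results concern noiseless data. I claim no stability under noise, and the running-time exponents are not optimized.

**Credit for ideas.** The outline of the algorithm is from [1]: sketch the rows, annihilate the low-rank part, and recover a sparse vector. Pooling columns comes from group testing, and its analysis is in the spirit of Karger's matroid sampling [10]. The decoder in (c) is a form of Fischler and Bolles's RANSAC. Lemma 8 follows the Fourier approach to rank in [7, 8].

Throughout, $m=r+1$, and $\mathbb R^S$ is the space of vectors supported on $S$.

## 2. Upper bounds

We repeatedly use the following fact.

**(G)** A Gaussian linear map into $\mathbb R^j$ is almost surely injective on any fixed subspace of dimension at most $j$.

### 2.1 Preliminaries

**Lemma 5.** If $U$ is a subspace of codimension $j$ in $\mathcal L$, then at least $jD$ columns of $L$ lie outside $U$.

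*Proof.* The space $\{L^Tw:w\in\mathcal L\cap U^\perp\}$ is a $j$-dimensional subspace of the row space, supported on those columns. Its projector has trace $j$, and its diagonal entries are at most the leverage scores of $L$. ∎

**Lemma 6 (sparse recovery).** A fixed $k$-sparse vector $x\in\mathbb R^n$ can be recovered nonadaptively:

1. almost surely, from $k+1$ measurements;
2. in polynomial time, from $2k$ measurements;
3. for fixed $\eta\in(0,1)$, in polynomial time and with probability $1-\delta/2$, from $(1+O(\eta))k+O_\eta(\log(1/\delta))$ measurements.

*Proof.* Let $\Gamma$ be Gaussian with $j+1$ rows. By (G), it is injective on $\mathbb Rx+\mathbb R^S$ whenever $|S|\le j$. So any $j$-sparse solution of $\Gamma z=\Gamma x$ equals $x$. Exhaustive search in time $n^{O(j)}$ therefore recovers $x$ or detects that $x$ is not $j$-sparse. This proves part 1.

Part 2 is Prony's classical method, applied to the moments $\sum_l l^ix_l$ for $0\le i<2k$.

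For part 3, put $w=\lceil\eta^{-3}\rceil$ and $j=\lceil(1+\eta)w\rceil$. Hash the coordinates independently into $\lceil k/w\rceil$ buckets, and apply the first method with $j+1$ measurements to each bucket.

By Chebyshev's inequality, a given nonzero coordinate lies in a bucket with more than $j$ nonzeros with probability at most $\eta$. Rehashing one coordinate changes the number of such nonzeros by at most $j+1$. By McDiarmid's inequality, with probability at least $1-\delta/2$ their number is at most
$$\eta k+(j+1)\sqrt{k\ln(2/\delta)}\le2\eta k+O_\eta(\log(1/\delta)).$$
Recover them by part 2, after subtracting the contribution of the decoded buckets. ∎

Let $\Phi\in\mathbb R^{m\times d}$ be Gaussian and put $\mathcal N=(\Phi\mathcal L)^\perp\subseteq\mathbb R^m$. By (G), $\Phi$ maps every outlier outside $\Phi\mathcal L$. Hence, if $u$ is a nondegenerate Gaussian vector in $\mathcal N$, then $u^T\Phi M$ almost surely has support exactly $I$. By Lemma 6, it remains to produce such a $u$.

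### 2.2 Pooling

For a parameter $0<\eta\le\varepsilon/8$, set
$$b=\Big\lceil\frac{\eta r}\Lambda\Big\rceil,\quad \lambda=\frac\eta b,\quad g=\Big\lceil\frac{128\Lambda}{\varepsilon^2\eta}\Big\rceil,\quad s=\lfloor(1-\varepsilon/2)\eta g\rfloor,\quad t=sb.$$
Then
$$\lambda r\le\Lambda,\qquad s\le\eta g\le129\varepsilon^{-2}\Lambda,\qquad t\le129\varepsilon^{-2}(\Lambda+\eta r).\tag{2}$$

Let $P\in\mathbb R^{n\times gb}$ have independent entries, each zero with probability $e^{-\lambda/D}$ and standard Gaussian otherwise. Split its columns into $g$ blocks of size $b$. A block is *clean* if its rows indexed by $I$ vanish, and *dirty* otherwise. On clean blocks, $MP$ agrees with $LP$. The set of clean blocks is independent of $LP$, because $L$ vanishes on $I$.

**Lemma 7.** With probability at least $1-\delta/4$, both of the following hold.

1. At most $s$ blocks are dirty.
2. After deleting any $s$ blocks, the columns of $LP$ in the remaining clean blocks span $\mathcal L$.

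*Proof.* Blocks are dirty independently, each with probability at most $\eta k/D\le(1-\varepsilon)\eta$. By Bernstein's inequality, part 1 fails with probability at most $e^{-\varepsilon^2\eta g/8}\le\delta/8$.

For part 2, put $\tau=e^{-\lambda}$ and $\psi(j)=j\tau^{-j}$. Suppose a subspace has codimension $j\ge1$ in $\mathcal L$. By Lemma 5, a fresh column of $LP$ lies outside it with probability at least $1-\tau^j$. Adding that column multiplies $\psi(\text{codimension})$, in expectation, by at most
$$1-(1-\tau^j)\Big(1-\tau+\frac\tau j\Big)=1-(1-\tau)\Big(1-\tau^j+\frac{\tau+\dots+\tau^j}j\Big)\le\tau .$$
A whole block therefore multiplies it in expectation by at most $e^{-\eta}$.

Mark each block independently with probability $\beta$. Let $\mathcal E$ be the event that the marked clean blocks of $LP$ do not span $\mathcal L$. A block is marked and clean with probability at least $\beta e^{-\eta}$, and $\psi(j)\ge1$ for $j\ge1$. So
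$$\Pr(\mathcal E)\le\psi(r)\big(1-\beta e^{-\eta}(1-e^{-\eta})\big)^g\le re^{\Lambda}\exp\big(-\beta\eta g(1-\varepsilon/4)\big).\tag{3}$$

Take $\beta=\varepsilon/8$. If part 2 fails for $P$, then $\mathcal E$ occurs whenever the $s$ offending blocks are unmarked. This has conditional probability $(1-\beta)^s\ge e^{-\beta(1+\beta)s}$. Hence part 2 fails with probability at most
$$re^\Lambda\exp\Big(-\beta\eta g\big[1-\tfrac\varepsilon4-(1+\beta)(1-\tfrac\varepsilon2)\big]\Big)\le re^{\Lambda-\varepsilon^2\eta g/64}\le re^{-\Lambda}=\delta/8.\qquad∎$$

Assume the conclusion of Lemma 7 from now on, and put $X=\Phi MP$. Then:

**(S)** If $u\in\mathcal N$, then $u^TX$ is supported on the dirty blocks. Conversely, if $u^TX$ is supported on at most $s$ blocks, then $u\in\mathcal N$.

### 2.3 Proof of Theorem 1

Let $G\in\mathbb R^{gb\times(m+t)}$ be Gaussian, and let $z_1,z_2,\dots$ be the columns of $Z=XG$. Every number $u^TZv$ costs one measurement. Below, $J$ ranges over unions of $s$ blocks, and elements of $\mathbb R^J$ are row vectors.

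**Finding $u$ in one round.** Measure all $m(m+t)$ entries of $Z$. By (G), right multiplication by $G$ is injective on $\operatorname{row}(X)+\mathbb R^J$ for every $J$. Therefore
$$\{u:u^TZ\in\mathbb R^JG\}=\{u:u^TX\in\mathbb R^J\}.\tag{4}$$
The left side is computable. By (S), all these spaces lie in $\mathcal N$, and the largest equals $\mathcal N$.

**Finding $u$ adaptively.** Let $\rho=\operatorname{rank}X$. Almost surely the columns of $V=[z_1,\dots,z_\rho]$ form a basis of the column space of $X$. Also, by (G), identity (4) holds with $G$ replaced by its first $\rho+t$ columns $G'$ and $Z$ replaced by $XG'$. We work with $V$ without measuring all of it.

1. Put $K_i=\{z_1,\dots,z_i\}^\perp$ and $K_0=\mathbb R^m$. Given $K_{i-1}$, measure $z_i$ against a basis of $K_{i-1}$. If there is no nonzero answer, stop; then $\rho=i-1$. Otherwise we learn $K_i$ and a vector $u_i\in K_{i-1}$ with $u_i^Tz_i=1$. This step costs at most $\binom{m+1}2$ measurements.

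2. For each $z\in\{z_{\rho+1},\dots,z_{\rho+t}\}$, find the coefficients in $z=\sum_{i\le\rho}c_iz_i$ from
$$c_i=u_i^T\Big(z-\sum_{j>i}c_jz_j\Big),\qquad i=\rho,\dots,1.$$
Each coefficient costs one measurement. We now know the matrix $R$ with $XG'=VR$.

3. Since $V^T$ is onto, the largest of the spaces $\{h:h^TR\in\mathbb R^JG'\}$ is $V^T\mathcal N$. Choose a Gaussian $h$ in it. Solve $V^Tu'=h$ with $u'=\sum_i\alpha_iu_i$, using
$$\alpha_j=h_j-\Big(\sum_{i<j}\alpha_iu_i\Big)^Tz_j,\qquad j=1,\dots,\rho.$$
Again each coefficient costs one measurement.

4. Add to $u'$ an independent Gaussian vector in $K_\rho=\ker V^T\subseteq\mathcal N$. The sum is a nondegenerate Gaussian vector in $\mathcal N$.

The total is at most $\binom{m+1}2+m(t+1)$ measurements.

**Part (a).** Take $\eta=\min\{\varepsilon/8,\Lambda/r\}$. Then $b=1$ and $t=O(\varepsilon^{-2}\Lambda)$. Use either procedure above, followed by Lemma 6(1).

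**Part (b).** Assume $\zeta\le1$, and take $\eta$ to be a small absolute constant times $\zeta\varepsilon^2$. By (2), $mt\le\zeta r^2/2+O(\varepsilon^{-2}r\Lambda)$. The number of sets $J$ is
$$\binom gs\le(e/\eta)^{\eta g}=(r/\delta)^{O_{\varepsilon,\zeta}(1)}.$$
Use the adaptive procedure, followed by Lemma 6(3).

**Part (c).** Take $\eta$ as in (a) and measure all of $X$. This costs $mg=O(\varepsilon^{-2}r^2+\varepsilon^{-3}r\Lambda)$.

Repeat the following trial. Mark each column with probability $\beta=3\Lambda/(\eta g)\le\frac12$, and compute the orthogonal complement $U$ of the marked columns of $X$. Retain $U$ if all but at most $s$ columns of $X$ are orthogonal to it. By (S), every retained space lies in $\mathcal N$, and $\mathcal N$ is retained if it appears.

By (3), $\Pr(\mathcal E)\le\delta/8$. By Markov's inequality, $\Pr(\mathcal E\mid P)\le\frac12$ except with probability $\delta/4$. Given $P$, the event that no dirty column is marked is independent of $\mathcal E$ and has probability at least $(1-\beta)^s\ge e^{-6\Lambda}$. So a trial yields $\mathcal N$ with probability at least $e^{-6\Lambda}/2$.

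After $\lceil2\Lambda e^{6\Lambda}\rceil$ trials, the largest retained space is $\mathcal N$ except with probability $\delta/8$. Finish with Lemma 6(2). The total failure probability is below $\delta$. ∎

### 2.4 The upper bound in Theorem 3

Measure $\Phi MG$, where $G\in\mathbb R^{n\times(m+k)}$ is Gaussian. By (G), a $k$-sparse row vector $x$ satisfies $xG\in\operatorname{row}(\Phi MG)$ exactly when $x\in\operatorname{row}(\Phi M)$.

If $u\notin\mathcal N$, then $u^T\Phi M$ has at least $D>k$ nonzero entries, by Lemma 5. So the $k$-sparse vectors in $\operatorname{row}(\Phi M)$ are exactly the vectors $u^T\Phi M$ with $u\in\mathcal N$. The union of their supports is $I$. ∎

## 3. The first $\binom{r+1}2$ measurements cannot detect small outliers

Put $q_0=\binom{r+1}2$ and $p=r+rn$, where $n\ge m$. For $\omega=(a,Y)\in\mathbb R^r\times\mathbb R^{r\times n}=\mathbb R^p$ and $x\in\mathbb R^n$, define
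$$F(\omega)=\begin{pmatrix}Y\\a^TY\end{pmatrix},\qquad M(\omega,x)=F(\omega)+e_mx^T.$$
Write $F'(\omega)$ for the derivative of $F$.

A *strategy* of length $q\le mn$ is a sequence of Borel query maps $A_i(y_1,\dots,y_{i-1})\in\mathbb R^{m\times n}$. We may assume that the queries are orthonormal for every sequence of answers: apply Gram–Schmidt and replace redundant queries by new ones.

For $y\in\mathbb R^q$, let $A_y$ be the linear map $M\mapsto(\langle A_i(y_{<i}),M\rangle)_{i\le q}$. The transcript $T(M)$ is the unique $y$ with $A_yM=y$.

### 3.1 A finite-field estimate

**Lemma 8.** Let $t<q_0$. Let $f$ be the indicator of a disjoint union of at most $Q^t$ affine subspaces of codimension $t+1$ in $\mathbb F_Q^{m\times n}$. Then $\mathbb E f(F(\omega))=O_r(1/Q)$ for uniform $\omega\in\mathbb F_Q^p$.

*Proof.* Fix a nontrivial additive character $\chi$ and expand $f(M)=\sum_A\hat f(A)\chi(\langle A,M\rangle)$. The indicator of an affine subspace has Fourier $\ell_1$-norm one, so $\sum_A|\hat f(A)|\le Q^t$. Define
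$$\varphi(z)=\sum_A\hat f(A)\,z^{\operatorname{rank}A}.$$
This polynomial has degree at most $r+1$, and $0\le\varphi(0)=\mathbb Ef\le1/Q$.

For uniform vectors $u,v$ we have $\mathbb E\chi(u^TAv)=\Pr(Av=0)=Q^{-\operatorname{rank}A}$. Hence, with $z_j=Q^{-j}$,
$$\varphi(z_j)=\mathbb Ef(u_1v_1^T+\dots+u_jv_j^T)\in[0,1].$$

Take the divided difference of $\varphi$ at the nodes $0,z_1,\dots,z_r$. For the monomial $z^i$, this divided difference is $0$ if $i<r$, is $1$ if $i=r$, and is $\sum_jz_j\le1$ if $i=r+1$. Therefore
$$\Big|w_0\varphi(0)+\sum_{j=1}^rw_j\varphi(z_j)\Big|\le Q^t,$$
where $|w_0|=Q^{q_0}$ and $w_j^{-1}=z_j\prod_{1\le l\le r,\ l\ne j}(z_j-z_l)$.

Up to a factor of $2^r$,
$$|w_j|\asymp Q^{\binom{j+1}2+j(r-j)}=Q^{q_0-\binom{r-j+1}2}.$$
Thus $|w_r|\asymp Q^{q_0}$, while $|w_j|=O_r(Q^{q_0-1})$ for $1\le j<r$. Since $t\le q_0-1$, we get $\varphi(z_r)=O_r(1/Q)$.

With probability bounded away from zero, the top $r\times r$ block of $[u_1,\dots,u_r]$ is invertible. Conditional on this, $\sum_{i\le r}u_iv_i^T$ has the law of $F(\omega)$. ∎

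### 3.2 Transfer to real measurements

We use three standard tools.

**Semialgebraic geometry** [11]. First-order definable subsets of $\mathbb R^N$ are semialgebraic. A first-order statement with parameters in a real closed subfield $K\subseteq\mathbb R$ holds over $K$ exactly when it holds over $\mathbb R$. A semialgebraic subset of positive volume in a smooth semialgebraic manifold has nonempty relative interior.

**Lang–Weil** [12]. A fixed geometrically irreducible $p$-dimensional variety over a finite field has $Q^p+O(Q^{p-1/2})$ points over extensions $\mathbb F_Q$.

We need the following consequence. Let $\mathcal R\subset\mathbb R$ be a finitely generated ring whose fraction field has transcendence degree $p$. Then there are arbitrarily large $Q$ with at least $Q^p/2$ ring homomorphisms $\mathcal R\to\mathbb F_Q$. Indeed, the reduction of $\mathcal R$ modulo all but finitely many primes has dimension $p$. Apply the estimate to a $p$-dimensional geometric component of one such reduction.

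**The coarea formula.** Consider a strategy of length $t\le q_0$. Let $J_y(\omega)$ be the product of the $t$ singular values of $A_yF'(\omega)$, and put
$$Z_{y,x}=\{\omega:A_yM(\omega,x)=y,\ J_y(\omega)>0\}.$$
For every Borel $f(y,\omega)\ge0$ that vanishes where $J_y(\omega)=0$,
$$\int f\big(T(M(\omega,x)),\omega\big)\,d\omega=\int_{\mathbb R^t}\int_{Z_{y,x}}\frac{f(y,\omega)}{J_y(\omega)}\,d\mathrm{vol}(\omega)\,dy.\tag{5}$$

To see this, apply the ordinary coarea formula $t$ times. On the regular level set of the first $i-1$ answers, the $i$-th query is a fixed matrix, so its answer is a smooth function there. The product of the norms of the successive tangential gradients is $J_y$. No smoothness of the strategy is needed.

**Proposition 9.** For every strategy of length $q_0$ and almost every $\omega$, the map $A_{T(F(\omega))}F'(\omega)$ has rank $q_0$.

*Proof.* Suppose not. Then for some $t<q_0$ there is a set of $\omega$ of positive measure on which the first $t$ rows are independent and row $t+1$ depends on them.

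*Step 1: a first-order description.* A *position* of length $i$ is a tuple $\pi=(A_1,y_1,\dots,A_i,y_i)$. Let $Z(\pi)$ be the set of solutions of $\langle A_j,F(\omega)\rangle=y_j$, $j\le i$, at which the $i$ differentials are independent. It is empty or a semialgebraic manifold of dimension $p-i$.

Define sets $\mathcal W_i$ of positions of length $i$ by downward induction.

- $\pi\in\mathcal W_t$ if there are $A\notin\operatorname{span}(A_1,\dots,A_t)$ and $c\in\mathbb R$ with $\langle A,F\rangle=c$ on a nonempty relatively open subset of $Z(\pi)$.
- $\pi\in\mathcal W_{i-1}$ if there is an $A$ with $(\pi,A,y)\in\mathcal W_i$ for all $y$ in some nonempty open interval.

These sets are first-order definable without parameters.

Let $E_i\subseteq\mathbb R^i$ be the set of answer sequences for which our strategy reaches a position in $\mathcal W_i$. By (5), for a set of $y\in\mathbb R^t$ of positive measure, the function $\langle A_{t+1}(y),F\rangle$ on $Z_{y,0}$ has a critical set of positive volume. This critical set is semialgebraic, so it has interior, and the function is constant on a nonempty open subset of $Z_{y,0}$. Thus $E_t$ has positive measure.

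The sections of $E_i$ in its last coordinate are semialgebraic, so those of positive measure contain intervals. By Fubini's theorem, if $E_i$ has positive measure then so does $E_{i-1}$. Hence the empty position belongs to $\mathcal W_0$.

*Step 2: an algebraic play.* We now choose new queries and answers. Let $K_i$ be the field of real numbers algebraic over $\mathbb Q(y_1,\dots,y_i)$. It is countable and real closed.

Start at the empty position. For $i=1,\dots,t$, choose a witness $A_i$ with entries in $K_{i-1}$. Then choose $y_i$ in the corresponding interval, transcendental over $K_{i-1}$. We reach a position $\pi\in\mathcal W_t$, and choose its witnesses $A_{t+1}$ and $c$ over $K_t$.

The corresponding open subset of $Z(\pi)$ has dimension $p-t$, so its projection onto some $p-t$ coordinates has interior. It therefore contains a point $\omega$ with $p-t$ coordinates algebraically independent over $K_t$. For this point,
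$$y_i=\langle A_i,F(\omega)\rangle\quad(i\le t),\qquad c=\langle A_{t+1},F(\omega)\rangle.$$
The field $\mathbb Q(\omega,A_1,\dots,A_{t+1})$ thus has transcendence degree at least $p$. By induction on $i$ it is algebraic over $\mathbb Q(\omega)$, so its transcendence degree is exactly $p$.

*Step 3: reduction to finite fields.* For each entry of each $A_i$, fix a nonzero polynomial over $\mathbb Z[y_1,\dots,y_{i-1}]$ having that entry as a root. Do the same for $c$ over $\mathbb Z[y_1,\dots,y_t]$. Let $\mathcal R$ be the ring generated by

- the coordinates of $\omega,A_1,\dots,A_{t+1}$;
- the inverses of the leading coefficients of these polynomials;
- the inverse of a minor certifying that $A_1,\dots,A_{t+1}$ are linearly independent.

For arbitrarily large $Q$ there are at least $Q^p/2$ homomorphisms $\phi:\mathcal R\to\mathbb F_Q$. Order $\mathbb F_Q$ arbitrarily. The *label* of $\phi$ records, for $c$ and for each entry of each $A_i$, the position of its image among the roots of the specialized polynomial. The specialized polynomials are nonzero, so the number of labels is bounded independently of $Q$.

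The label and $\phi(\omega)$ determine successively $\phi(A_1),\phi(y_1),\phi(A_2),\dots$, and hence determine $\phi$. So some label occurs with $\Omega(Q^p)$ distinct values of $\phi(\omega)$. Fix that label.

For each $\bar y\in\mathbb F_Q^t$, the label prescribes at most one tuple $(\bar A_1,\dots,\bar A_{t+1},\bar c)$, with $\bar A_i$ depending only on $\bar y_{<i}$. When the tuple exists and its matrices are independent, form the affine subspace
$$\{M:\langle\bar A_i,M\rangle=\bar y_i\ (i\le t),\ \ \langle\bar A_{t+1},M\rangle=\bar c\}.$$
There are at most $Q^t$ such subspaces, each of codimension $t+1$. They are disjoint, as one sees from the first index at which two sequences $\bar y$ differ. Their union contains $F(\bar\omega)$ for $\Omega(Q^p)$ points $\bar\omega\in\mathbb F_Q^p$. For large $Q$, this contradicts Lemma 8. ∎

### 3.3 Stability under small outliers

Fix a strategy of length $q_0$ and a nonempty bounded open set $\Omega\subset\mathbb R^p$. Under $\Pr_x$, let $\omega$ be uniform in $\Omega$, let $y=T(M(\omega,x))$, and let $\sigma$ be the least of the $q_0$ singular values of $A_yF'(\omega)$.

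**Lemma 10.**

1. For every Borel set $E$, $\Pr_x(y\in E)\to\Pr_0(y\in E)$ as $x\to0$.
2. For every $\gamma>0$ there is $\theta>0$ such that $\Pr_x(\sigma>\theta)\ge1-\gamma$ for all sufficiently small $x$.

*Proof.* Express $\Pr_x(y\in E,\ \sigma>\theta)$ by (5), for $\theta\ge0$. For fixed $y$, the inner integral integrates a positive continuous function over a level set of the submersion $A_yF$, restricted to a fixed open set. The level is $y-A_y(e_mx^T)$. By the implicit function theorem, this integral is lower semicontinuous in the level. Fatou's lemma gives
$$\liminf_{x\to0}\Pr\nolimits_x(y\in E,\ \sigma>\theta)\ge\Pr\nolimits_0(y\in E,\ \sigma>\theta).$$

Proposition 9 says that $\Pr_0(\sigma>0)=1$, and part 2 follows. For part 1, take $\theta=0$ and apply the inequality to $E$ and to its complement. ∎

**Remark (singularity testing).** When $n=m$, the matrix $F(\omega)$ is singular, while $M(\omega,x)$ is almost surely nonsingular for fixed $x\ne0$. By Lemma 10(1) and dominated convergence over the seed, testing singularity of a real $m\times m$ matrix with bounded error takes more than $\binom m2$ adaptive linear measurements. The elimination in step 1 of §2.3 does it with $\binom{m+1}2$.

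## 4. Lower bounds

### 4.1 The hard instances

Assume (1). Padding with zero rows reduces the problem to $d=m$. We may assume $q\le mn$, since otherwise all the claimed bounds hold.

Choose $Y_0\in\mathbb R^{r\times n}$ with orthonormal rows and all squared column norms equal to $r/n$. Such a matrix exists by the Schur–Horn theorem. After any $k$ columns are deleted, the Gram matrix of its rows has all eigenvalues at least $1-kr/n$. So the leverage scores are then at most
$$\frac{r/n}{1-kr/n}=\frac1{n/r-k}<\frac1D.$$
The bound $1/D$ persists for all $Y$ in a small open ball $\mathcal Y$ around $Y_0$. Let $\Omega$ be the product of the open unit ball of $\mathbb R^r$ and $\mathcal Y$.

Put $\Delta_S=\{x\in\mathbb R^S:x\ge0,\ \sum_i x_i\le1\}$, which has volume $1/|S|!$. For $\xi>0$, draw

- $\omega$ uniformly from $\Omega$;
- $S$ uniformly among the $k$-subsets of $\{1,\dots,n\}$;
- $x$ uniformly from $\xi\Delta_S$.

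Almost surely $M(\omega,x)$ is an instance with $I=S$.

Let $\xi\to0$ along a sequence. By the reverse Fatou lemma, some value of the algorithm's seed gives a deterministic strategy with
$$\limsup_{\xi\to0}\Pr(\text{output}=S)\ge2/3.\tag{6}$$
Fix this strategy. The idea is to move each input, without changing its transcript, to an input with fewer outliers, and then to compare volumes.

### 4.2 Three lemmas

**Lemma 11.** Let $H\subseteq\mathbb R^n$ be a subspace of codimension at most $h$, and let $x\in\xi\Delta_S$. There is $B\subseteq S$ with $|B|\le h$ and
$$\mathbb R^S=\mathbb R^B\oplus(H\cap\mathbb R^S),\tag{7}$$
such that the $\mathbb R^B$-component $z$ of $x$ lies in $\xi\Delta_B$.

*Proof.* Minimize $\sum_i z_i$ over $\{z\in\mathbb R^S:z\ge0,\ z-x\in H\}$, and take an optimal basic feasible solution with basis $B$. ∎

**Lemma 12.** Consider any Borel strategy of linear queries on a Euclidean space. Let $E,E'$ be parallel affine subspaces, and let $\mathcal T$ be a Borel set of transcripts. Suppose $y\mapsto v_y$ is Borel on $\mathcal T$, with $A_yv_y=0$ and $E-v_y=E'$. Then $e\mapsto e-v_{T(e)}$ is a bijection from $E\cap T^{-1}\mathcal T$ to $E'\cap T^{-1}\mathcal T$ that preserves transcripts and Lebesgue measure.

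*Proof.* Transcripts are preserved because $A_y(e-v_y)=y$. The inverse map adds $v_{T(e)}$.

For the measure, assume $\mathcal T\neq\emptyset$ and induct on the number of queries. With no queries the map is a translation. If the first query is constant on $E$, it has the same constant value on $E'$ and can be dropped. Otherwise, slice $E$ and $E'$ by the first answer. Corresponding slices satisfy the hypotheses for the remaining strategy, so the induction hypothesis and Fubini's theorem apply. ∎

Define
$$\Sigma(h)=\binom nk^{-1}\sum_{b=0}^{h}\binom nb\binom kb.$$

**Lemma 13.** If $\Sigma(h)\ge2/3$, then $h\ge\max\{1,\kappa\}$.

*Proof.* By (1), $n>2k$. So $\Sigma(0)\le1/3$, and $h\ge1$.

We may assume $h<k$. Put $\nu=k^2/(n-k)\le2k^2/n$. The term with $b=k-j$ contributes at most
$$\frac{k^j}{j!}\Big(\frac k{n-k}\Big)^j=\frac{\nu^j}{j!}.$$
Hence $\Sigma(h)\le\sum_{j\ge k-h}\nu^j/j!\le e^{h-k+e\nu}$. This gives $h\ge k-e\nu-\ln(3/2)\ge\kappa$. ∎

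### 4.3 Proof of Theorem 2

Suppose first that $q\le q_0$, and pad the strategy to length $q_0$. By Lemma 10(1), the success probability tends to
$$\binom nk^{-1}\sum_S\Pr\nolimits_0(\text{output}=S)\le\tfrac13,$$
contradicting (6). So $q>q_0$.

Put $h=q-q_0+r=q-\binom r2$. By Lemma 13, it suffices to show $\Sigma(h)\ge2/3$.

*Directions that the strategy does not see.* Fix $\gamma>0$, and take $\theta$ from Lemma 10(2), applied to the first $q_0$ queries. For a transcript $y$, write $A^0_y$ for the first $q_0$ rows of $A_y$.

Call $(a,y)$ *good* if the linear map $U:Y\mapsto A_y^0F(a,Y)$ has at least $q_0-r$ singular values greater than $\theta$. This map is obtained from $A_y^0F'(\omega)$ by deleting the $r$ columns corresponding to $a$. By interlacing, $\sigma>\theta$ implies goodness. So for small $\xi$, the pair $(a,y)$ is good with probability at least $1-\gamma$.

Now fix $a$. The matrix $M(a,Y,x)$ is then linear in $(Y,x)$. For good $y$, let $\Pi\subseteq\mathbb R^{q_0}$ be spanned by the top $q_0-r$ left singular vectors of $U$. The space
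$$\{v:A_y^0(e_mv^T)\in\Pi\}$$
has codimension at most $r$. On it, $R_yv=-U^+A_y^0(e_mv^T)$ satisfies
$$\|R_yv\|\le\|v\|/\theta,\qquad A_y^0M(a,R_yv,v)=0.$$

Require also that the remaining $q-q_0$ queries vanish on $M(a,R_yv,v)$. This gives a subspace $H_y$ of codimension at most $h$ with
$$A_yM(a,R_yv,v)=0\qquad\text{for all }v\in H_y.$$
These choices can be made Borel in $y$.

*Comparing volumes.* Let $\mathcal G_{S,B}$ be the set of $(Y,x)\in\mathcal Y\times\xi\Delta_S$ such that the transcript $y$ is good, the output is $S$, and $B$ satisfies the conclusion of Lemma 11 for $H_y$ and $x$. These sets, with $|B|\le h$, cover all good successful inputs.

Write $b=|B|$, and fix $w=x_{S\setminus B}\in\xi\Delta_{S\setminus B}$. When (7) holds for $H_y$, there is a unique $v_y\in H_y\cap\mathbb R^S$ that agrees with $w$ on $S\setminus B$. By Lemma 12, the map
$$(Y,x)\mapsto(Y-R_yv_y,\ x-v_y)$$
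from $\mathbb R^{r\times n}\times(w+\mathbb R^B)$ to $\mathbb R^{r\times n}\times\mathbb R^B$, restricted to such transcripts, preserves volume and output.

On $\mathcal G_{S,B}$ we have $x-v_y\in\xi\Delta_B$, so $\|v_y\|\le2\xi$. The image of the $w$-slice of $\mathcal G_{S,B}$ therefore lies in
$$\mathcal O_{S,B}=\{(Y,z)\in\mathcal Y^+\times\xi\Delta_B:\ \text{the output on }M(a,Y,z)\text{ is }S\},$$
where $\mathcal Y^+$ is the $(2\xi/\theta)$-neighbourhood of $\mathcal Y$. Integrating over $w$ gives
$$\operatorname{vol}\mathcal G_{S,B}\le\frac{\xi^{k-b}}{(k-b)!}\operatorname{vol}\mathcal O_{S,B}.$$

For fixed $B$, the sets $\mathcal O_{S,B}$ are disjoint as $S$ varies. Hence
$$\sum_{S,B}\operatorname{vol}\mathcal G_{S,B}\le\operatorname{vol}(\mathcal Y^+)\sum_{b\le\min(h,k)}\binom nb\frac{\xi^k}{b!\,(k-b)!}.\tag{8}$$

Divide by the total volume $\binom nk\operatorname{vol}(\mathcal Y)\,\xi^k/k!$ and average over $a$. This gives
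$$\Pr(\text{output}=S)\le\gamma+\frac{\operatorname{vol}\mathcal Y^+}{\operatorname{vol}\mathcal Y}\,\Sigma(h).$$
Let $\xi\to0$ and then $\gamma\to0$. By (6), $\Sigma(h)\ge2/3$. ∎

### 4.4 The lower bound in Theorem 3

Now the strategy is a fixed linear map $A$. Let $W$ be the $q$-dimensional span of its queries, and put
$$h=q-\max_\omega\operatorname{rank}AF'(\omega).$$

*Step 1: $h\ge\max\{1,\kappa\}$.* For $B\subseteq\{1,\dots,n\}$, consider the linear map
$$(\dot\omega,v)\mapsto A\big(F'(\omega)\dot\omega+e_mv^T\big)\qquad\text{on }\mathbb R^p\times\mathbb R^B.$$
Let $\Omega_0\subseteq\Omega$ be the open set of full measure on which each of these maps attains its largest rank over $\omega$. Fix a compact set $\mathcal K\subset\Omega_0$ of probability at least $1-\gamma$.

For $\omega\in\Omega_0$, the space
$$H_\omega=\{v:A(e_mv^T)\in\operatorname{im}AF'(\omega)\}$$
has codimension at most $h$. Since the ranks are constant, whether (7) holds for $H_\omega$ does not depend on $\omega$.

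When (7) holds, let $v_\omega\in H_\omega\cap\mathbb R^S$ be the vector that agrees with a given $w\in\xi\Delta_{S\setminus B}$ on $S\setminus B$. Consider the vector field
$$\dot\omega=(AF'(\omega))^+A(e_mv_\omega^T),\qquad\dot x=-v_\omega.$$
Its flow preserves $AM(\omega,x)$. The field is smooth in $\omega$, again because the ranks are constant, and it is linear in $w$. So near $\mathcal K$, the field and its derivatives are $O(\xi)$.

For small $\xi$ and $\omega\in\mathcal K$, the time-one map therefore has these properties.

- It sends the slice $x_{S\setminus B}=w$ injectively into $\Omega\times\mathbb R^B$.
- Its Jacobian is $1+O(\xi)$.
- It sends $x$ to $x-v_\omega+O(\xi^2)$.

If $B$ satisfies the conclusion of Lemma 11 for $H_\omega$ and $x$, then the image of $x$ lies in an $O(\xi^2)$-neighbourhood of $\xi\Delta_B$ in $\mathbb R^B$. This neighbourhood has volume $(1+O(\xi))\xi^b/b!$.

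Use this map in place of the map of Lemma 12. The count leading to (8) gives
$$\Pr(\text{output}=S)\le\gamma+(1+O(\xi))\Sigma(h).$$
Now (6) and Lemma 13 prove the claim.

*Step 2: $q\ge(r+1)(r+h)$.* Put $u_a=(-a,1)\in\mathbb R^m$ and $W_a=\{v:u_av^T\in W\}$. Varying $Y$ and then $a$ shows that
$$(\operatorname{im}F'(a,Y))^\perp=\{u_av^T:Yv=0\}.$$
Thus, for all $a$ and $Y$,
$$\dim(W_a\cap\ker Y)=q-\operatorname{rank}AF'(a,Y)\ge h\ge1.$$
For generic $Y$, the left side equals $\max\{0,\dim W_a-r\}$. So $\dim W_a\ge r+h$ for every $a$.

The vectors $u_a$ for $a=0,e_1,\dots,e_r$ are linearly independent. The corresponding subspaces $\{u_av^T:v\in W_a\}$ of $W$ therefore form a direct sum, and $q\ge(r+1)(r+h)$. ∎
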